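\documentclass{article}

\title{Circular ones, positively oriented matroids,\\ and the excluded minors of positroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand\Forb{\mathcal F_{\mathrm{pos}}}
\newcommand\del{\backslash}
\newcommand\q{\mathbin{|}}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\maketitle

\begin{abstract}
In 1987, Ilda da Silva introduced positively oriented matroids, whose underlying matroids are now known to be the positroids. When no order of the elements is prescribed, both classes are closed under minors, and one may ask for their excluded minors. Galashin and Postnikov answered the oriented question in rank three, while Blum and Bonin found unoriented excluded minors. We settle the oriented question in every rank: an oriented matroid can be ordered and reorientated so that all its bases are positive if and only if it avoids nine minors, each of rank three on six elements. We also give a polynomial-time algorithm that either permutes and negates the columns of a matrix so that its nonzero maximal minors all have the same sign, or finds one of these nine minors. Finally, we show that the unoriented question has no comparable answer: for even $n\geq 8$ there are at least $n!/(n^74^n)$ excluded minors on $n$ elements, whereas there are fewer than $3\,n!$ positroids. Our algorithm uses a reduction to the circular-ones property modeled on the one that Safe used for the $D$-circular property.
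\end{abstract}

\section{Introduction}\label{sec:intro}

In 1987, Ilda da Silva~\cite{daSilva} introduced positively oriented matroids, which generalize the oriented matroids of cyclic polytopes. We begin with the definitions needed to discuss them.

An oriented matroid $M$ of rank $r$ on a set $E$ is given by its \emph{chirotope} $\chi\colon E^r\to\{-1,0,1\}$. If $M$ comes from a real $r\times n$ matrix of rank $r$, then $E$ is the set of columns, $\chi$ records the signs of the maximal minors, and \emph{reorienting} an element means negating a column. A linear order of $E$ is a \emph{positive order} of $M$ if, after reorienting some elements, $\chi$ takes the same value on all bases listed in increasing order. We call $M$ \emph{positively orderable}, or just \emph{orderable}, if it has a positive order. Thus, a matrix has an orderable oriented matroid exactly when permuting and negating its columns can bring its row space into the totally nonnegative Grassmannian.

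A \emph{positroid}~\cite{Postnikov} is a matroid represented by a real matrix whose maximal minors are all nonnegative. As in~\cite{Bonin}, we do not regard the order of the columns as part of a positroid. Ardila, Rinc\'on, and Williams proved a conjecture of da Silva that ties the two notions together.

\begin{thm}[\cite{ARW2}]\label{thm:ARW} Every orderable oriented matroid is realizable over $\mathbb Q$. The positroids are exactly the underlying matroids of the orderable oriented matroids.\end{thm}

For a prescribed order, positroids have many descriptions~\cite{ARW1,KLS,Oh,Postnikov}. Finding the order is a problem about circular ones. A binary matrix has the \emph{circular-ones property} if its columns can be placed around a circle so that the ones of each row are consecutive. A \emph{flacet} of a connected matroid $M$ is a nonempty proper flat $F$ such that $M|F$ and $M/F$ are connected.

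\begin{thm}[\cite{ARW1}]\label{thm:flacets} A connected matroid is a positroid if and only if the matrix whose rows are the incidence vectors of its flacets has the circular-ones property.\end{thm}

Blum~\cite{Blum}, who studied positroids under the name of base-sortable matroids, showed that they are closed under minors and started the search for their excluded minors. Bonin~\cite{Bonin} found several multi-parameter infinite families, pointed to further examples by Park, and left the determination of all of them open. Quail~\cite{Quail} characterized the ternary and quaternary positroids by forbidden minors.

Orderable oriented matroids are also closed under minors. The closest earlier work on their excluded minors is the following result of Galashin and Postnikov.

\begin{thm}[{\cite[Section~11]{GP}}]\label{thm:GP} An oriented matroid of rank three is orderable if and only if all its six-element restrictions are orderable. Up to relabeling and reorientation, there are $17$ simple oriented matroids of rank three on six elements, and eight of them are orderable.\end{thm}

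We denote by $\Forb$ the set of the other nine. Galashin and Postnikov obtained Theorem~\ref{thm:GP} from planar diagrams while studying purity. That property coincides with orderability in rank three but not beyond; for instance, the cyclic polytope with six vertices in $\mathbb R^3$ gives an orderable oriented matroid that is not pure~\cite{GP}. As far as we know, it was open even whether orderability has finitely many excluded minors. Our main result is that no new excluded minor appears in any rank.

\begin{thm}\label{thm:intro} An oriented matroid is orderable if and only if it has no minor in $\Forb$.\end{thm}

This result has a parallel in Safe's work on the $D$-circular property~\cite{Safe}. Safe appends derived rows to a matrix $M$, namely differences of nested rows, so that the property under study becomes the circular-ones property of the enlarged matrix $D(M)$. He then traces an obstruction in $D(M)$ back to a minimal counterexample $M$. Most of the obstructions to the circular-ones property~\cite{SafeCirc} are thereby replaced by a few small ones, and a cheaper matrix $\Delta(M)$ gives a recognition algorithm. Our recognition algorithm uses matrices modeled on these, whose rows come from the signs of the chirotope. In the proof of Theorem~\ref{thm:intro}, only obstructions on four elements need to be traced back, and we do so with tools from matroid connectivity.

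We prove two further results. The first is a polynomial-time algorithm that, given a rational matrix, returns either a positive order with the required signs or a minor in $\Forb$. The second concerns unoriented matroids, whose excluded minors we do not list. We show instead that, for even $n$, the number of excluded minors on $n$ elements is at least the number of positroids on $n$ elements divided by $2^{O(n)}$. This is similar in spirit to the theorem of Mayhew, Newman, and Whittle~\cite{MNW} on real-representable matroids, and it shows that the signs are essential in Theorem~\ref{thm:intro}.

Section~\ref{sec:defs} collects notation and known results. Section~\ref{sec:orderable} contains the excluded minor characterization of orderable oriented matroids and the recognition algorithm. Section~\ref{sec:positroids} treats the unoriented problem. Two technical proofs are deferred to Appendix~\ref{sec:app}.

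\section{Definitions and preliminaries}\label{sec:defs}

All sets are finite. We write $[n]$ for $\{1,\ldots,n\}$, and $X+x$ and $X-x$ for $X\cup\{x\}$ and $X-\{x\}$.

\subsection*{Cyclic orders}

A \emph{cyclic order} of a set is an arrangement of it around a circle, up to rotation and reflection. An \emph{interval} is a set of consecutive elements. A \emph{quartet} is an unordered pair of disjoint two-element sets $A=\{a,b\}$ and $B=\{c,d\}$, written $A\q B$ or $ab\q cd$. It \emph{crosses} in a cyclic order if the chords $ab$ and $cd$ intersect. Each four-element set carries three quartets, and exactly one of them crosses. Every linear order determines a cyclic order.

\subsection*{Matroids}

Our notation is that of~\cite{Oxley}. For a matroid $M$ on $E$, we let
\[ \sqcap_M(U,V)=r(U)+r(V)-r(U\cup V)\qquad\text{and}\qquad\lambda_M(U)=\sqcap_M(U,E-U). \]
Triangles and triads are circuits and cocircuits with three elements. A $3$-connected matroid with at least four elements has no smaller circuits or cocircuits.

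The whirl $\mathcal W^k$ has spokes $s_i$ and rim elements $r_i$. Its \emph{natural order} is $s_1,r_1,\ldots,s_k,r_k$, where each $\{s_i,r_i,s_{i+1}\}$ is a triangle. We regard $U_{2,4}$ as $\mathcal W^2$. Suppose we keep $j\geq 2$ spokes and $j$ rim elements that alternate, delete the other spokes, and contract the other rim elements. We then obtain $\mathcal W^j$ in its natural order. Every $U_{2,4}$-minor of $\mathcal W^k$ arises in this way, because deleting a rim element or contracting a spoke leaves a graphic matroid. Whirls are positroids~\cite{Bonin}.

\begin{thm}[Tutte; see~\cite{Oxley}]\label{thm:Tutte} Let $M$ be a $3$-connected matroid with at least four elements. Unless $M$ is a wheel or a whirl, there is an element $e$ such that $M\del e$ or $M/e$ is $3$-connected. If $M$ is binary, then it has an $M(K_4)$-minor.\end{thm}

\begin{thm}[\cite{Oxley87}]\label{thm:Oxley} Any three elements of a nonbinary $3$-connected matroid either belong to a common $U_{2,4}$-minor, or are the three rim elements or the three spokes of a $\mathcal W^3$-minor.\end{thm}

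Every connected matroid $P$ with at least three elements is an iterated $2$-sum along its \emph{canonical tree}~\cite[Theorem~8.3.10]{Oxley}. Each node is labeled by a circuit or a cocircuit with at least three elements, or by a $3$-connected matroid with at least four elements. No two circuits are adjacent, and neither are two cocircuits. Each edge splits $E(P)$ into two \emph{sides}, which form a $2$-separation. Each node splits $E(P)$ into \emph{branches}, one for each element of its label. We use the following standard properties of $2$-sums.
\begin{enumerate}[(T1)]
\item A set with one element from each branch at a node is the ground set of a minor of $P$ isomorphic to the label of the node.
\item At a circuit or cocircuit node, every nonempty proper union $W$ of branches has $\lambda_P(W)=1$. At a cocircuit node, any two disjoint nonempty unions $W$ and $W'$ of branches have $\sqcap_P(W,W')=1$.
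\item The sides of an edge can be named $U$ and $V$ so that its end toward $U$ is not a circuit and its end toward $V$ is not a cocircuit. Then $P|U$ and $P/U$ are connected.
\end{enumerate}

The next lemma is a standard exchange argument.

\begin{lem}\label{lem:unique} Let $M_1$ and $M_2$ be matroids on the same nonempty set that have exactly one common basis $B$. Then some element outside $B$ is a loop of $M_1$, or some element of $B$ is a coloop of $M_2$.\end{lem}
\begin{proof} For $x\notin B$ and $y\in B$, draw an arc from $x$ to $y$ if $B-y+x$ is a basis of $M_1$, and from $y$ to $x$ if it is a basis of $M_2$. If the conclusion fails, every vertex has an outgoing arc. Let $C$ be the vertex set of a shortest directed cycle. This cycle has no chords, so the arcs of each of the two kinds contain exactly one perfect matching of $C$. By the unique matching lemma~\cite[Chapter~39]{Schrijver}, $B\mathbin\triangle C$ is a second common basis.\end{proof}

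\subsection*{Oriented matroids}

Our reference is~\cite{BLSWZ}. Matroid terms applied to an oriented matroid refer to its underlying matroid, and $\chi$ and $-\chi$ define the same oriented matroid. Every minor has the form $M/X\del Y$ with $X$ independent and $Y$ coindependent, and its chirotope is $\chi(\,\cdot\,,X)$. Oriented matroids of rank at most two are orderable: they are realizable, and vectors in a plane can be negated into a half-plane and sorted by angle.

Let $S=\{a,b,c,d\}$, and let $X\subseteq E-S$ have $r-2$ elements, listed in any order. The \emph{terms} of the quartets $ab\q cd$, $ac\q bd$, and $ad\q bc$ at $X$ are, respectively,
\[ \chi(a,b,X)\chi(c,d,X),\qquad -\chi(a,c,X)\chi(b,d,X),\qquad \chi(a,d,X)\chi(b,c,X). \]
Renaming the elements of $S$ multiplies the three terms by a common sign. The \emph{Grassmann--Pl\"ucker relations} say that either all three terms vanish or both signs occur among them.

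\subsection*{Circular-ones property}

We identify each row of a binary matrix with the set of columns in which it has a $1$. A \emph{circular-ones order} is a cyclic order of the columns in which every row is an interval. Booth and Lueker~\cite{BL} showed how to find one, or decide that none exists, in linear time. The minimal obstructions were determined in~\cite{SafeCirc}. There are infinitely many, and the smallest consist of three rows that split four columns into pairs in the three possible ways.

\section{Positively orderable oriented matroids}\label{sec:orderable}

In this section, we prove Theorem~\ref{thm:intro} and give the recognition algorithm. Figure~\ref{fig:nine} shows matrices realizing the members of $\Forb$; the proofs do not depend on the figure.

Subsection~\ref{ssec:quartets} describes positive orders in terms of quartets, and Subsection~\ref{ssec:circ} relates them to the circular-ones property. Subsection~\ref{ssec:U24} contains the auxiliary results on which the characterization in Subsection~\ref{ssec:main} rests. The algorithm is in Subsection~\ref{ssec:algo}.

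\begin{figure}[t]
\[
\begin{array}{c@{\qquad\qquad}c}
\begin{pmatrix}1&1&1&1&1&2\\-2&-1&0&1&2&0\\4&1&0&1&4&s\end{pmatrix} &
\begin{pmatrix}1&0&0&1&1&1\\0&1&0&1&-2&s\\0&0&1&-2&1&-1-s\end{pmatrix}\\[4ex]
s\in\{1,3,5\} & s\in\{2,-1/2\}\\[2ex]
\begin{pmatrix}1&0&0&3&1&s\\0&1&0&1&1&1\\0&0&1&0&1&1\end{pmatrix} &
\begin{pmatrix}1&0&0&1&0&1\\0&1&0&1&1&0\\0&0&1&0&1&s\end{pmatrix}\\[4ex]
s\in\{2,4\} & s\in\{-2,-1\}
\end{array}
\]
\caption{The nine members of $\Forb$. In reading order, the underlying matroids are $U_{3,6}$ (three times), $P_6$ (twice), $Q_6$ (twice), $\mathcal W^3$, and $M(K_4)$.}\label{fig:nine}
\end{figure}

\subsection{Forbidden quartets}\label{ssec:quartets}

A set $X$ is a \emph{link} for $A\q B$ if the term of $A\q B$ at $X$ is nonzero, that is, if $X\cup A$ and $X\cup B$ are bases. We say that $X$ \emph{forbids} a quartet if the terms at $X$ of the other two quartets on the same four elements are nonzero and opposite. A quartet is \emph{forbidden} if some set forbids it. The following facts are immediate from the Grassmann--Pl\"ucker relations and the formulas for the chirotopes of minors and duals.
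\begin{enumerate}[(Q1)]
\item A link for a quartet forbids at least one of the other two quartets on the same set.
\item A link for exactly two of the three quartets forbids the third.
\item If $X$ is a link for all three quartets on $S$, so that $(M/X)|S\cong U_{2,4}$, then $X$ forbids exactly two of them. We call the third the \emph{diagonal} of this $U_{2,4}$-minor.
\item Reorientation and duality do not change which quartets are forbidden. A quartet of $M/X\del Y$ is forbidden in that minor if and only if it is forbidden in $M$ by a set that contains $X$ and avoids $Y$.
\end{enumerate}

The next lemma is a form of the known fact that cross-ratios determine an oriented matroid up to reorientation~\cite{GRS}. We include a proof, which the algorithm will use.

\begin{lem}\label{lem:quartets} A linear order is a positive order of $M$ if and only if no forbidden quartet crosses in it.\end{lem}
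\begin{proof} For an $r$-element set $B$, let $\varepsilon(B)$ be the value of $\chi$ on $B$ listed in increasing order. We abbreviate $X+a+b$ to $Xab$. If $a<b<c<d$, the three terms at $X$ are, up to a common sign,
\[ \varepsilon(Xab)\varepsilon(Xcd),\qquad-\varepsilon(Xac)\varepsilon(Xbd),\qquad\varepsilon(Xad)\varepsilon(Xbc). \]
If $\varepsilon$ is constant on the bases, the first and third are never nonzero and opposite, so $ac\q bd$ is not forbidden. By (Q4), this proves necessity.

Conversely, suppose that no forbidden quartet crosses. Together with the Grassmann--Pl\"ucker relations, this gives
\begin{equation}\label{eq:square} \varepsilon(Xuv)\varepsilon(Xu'v')=\varepsilon(Xuv')\varepsilon(Xu'v) \end{equation}
for all distinct $u,u',v,v'\notin X$ such that the four sets are bases. For a basis $B_0$, let $G(B_0)$ be the bipartite graph that joins $x\in B_0$ to $y\notin B_0$ when $B_0-x+y$ is a basis. Give this edge the sign $\varepsilon(B_0)\varepsilon(B_0-x+y)$.

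We claim that, for every $B_0$, the signs on each induced cycle $x_1y_1\ldots x_my_m$ of $G(B_0)$ have product $1$. For $m=2$, this is~\eqref{eq:square}. Let $m\geq 3$ and $B_1=B_0-x_1+y_1$. For $i,j\geq 2$, the subgraph induced by $\{x_1,x_i,y_1,y_j\}$ has at most one perfect matching, so $B_1-x_i+y_j$ is a basis exactly when it has one. In that case, \eqref{eq:square} shows that the sign of $x_iy_j$ in $G(B_1)$ is the sign of $x_1y_1$ times the product of the signs on the matching. Hence $x_2y_2\ldots x_my_m$ is an induced cycle of $G(B_1)$ with the same product of signs, and the claim follows by induction.

It follows that every cycle of $G(B_0)$ has product $1$. Reorienting an element switches the signs of the edges at that element. So we may assume that all edges are positive and, replacing $\chi$ by $-\chi$ if needed, that $\varepsilon(B_0)=1$. We show that $\varepsilon(B)=1$ for each basis $B$ by induction on $|B-B_0|$, the case $|B-B_0|\leq 1$ being done. Write $B=Xyy'$ with $y,y'\notin B_0$, and choose $x,x'\in B_0-B$ such that $Xxx'$ is a basis. Then $X$ is a link for $xx'\q yy'$, and hence for a second quartet, say $xy\q x'y'$. The bases $Xxx'$, $Xxy$, and $Xx'y'$ are closer to $B_0$ than $B$ is, so~\eqref{eq:square} gives $\varepsilon(B)=1$.\end{proof}

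From now on, we regard positive orders as cyclic orders. By (Q4), a positive order of $M$ is also one of $M^*$, and it restricts to a positive order of each minor. By (Q3), the diagonal of each $U_{2,4}$-minor crosses in it. The following observation goes back to da Silva~\cite{daSilva}; see also~\cite{ARW2}.

\begin{lem}\label{lem:CD} Let $C$ be a circuit and let $C^*$ be a cocircuit disjoint from $C$. If $a,b\in C$ and $c,d\in C^*$ are distinct, then $ab\q cd$ is forbidden. More precisely, some set containing $C-a-b$ is a link for $ac\q bd$ and $ad\q bc$ but not for $ab\q cd$.\end{lem}
\begin{proof} Extend $C-b$ to a basis $X+a$ of the hyperplane $E-C^*$. Then $X+b$ is also a basis of this hyperplane, and $X+a+b$ is dependent. So $X$ is as required, and (Q2) applies.\end{proof}

Consequently, if $M|U$ and $M/U$ are connected, then $U$ is an interval in every positive order. This applies to the lines with at least three points of a simple matroid of rank three, and to the triangles of $\mathcal W^k$ for $k\geq 3$. If two three-element intervals share exactly one element, it is an end of both. Hence:
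\begin{itemize}
\item no orientation of $M(K_4)$ is orderable;
\item no simple oriented matroid of rank three with three three-point lines through one element is orderable;
\item for $k\geq 3$, only the natural order can be a positive order of an orientation of $\mathcal W^k$.
\end{itemize}
By Theorem~\ref{thm:Tutte}, every $3$-connected orderable oriented matroid with at least four elements is therefore nonbinary.

Positroids are known to be closed under direct sums and $2$-sums (see~\cite{ARW1,Bonin,Quail}). We need the oriented version.

\begin{lem}\label{lem:glue} If $M$ is not $3$-connected, then it has two proper minors such that any positive orders of them can be combined into a positive order of $M$.\end{lem}
\begin{proof} For any $U\subseteq E$, on the $r$-element sets with $r(U)$ elements in $U$, the chirotope is the product of those of $M|U$ and $M/U$, provided the elements of $U$ are listed first. In particular, if $(U,V)$ is a $1$-separation, we can concatenate positive orders of $M|U$ and $M|V$.

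Suppose that $M$ is connected and that $(U,V)$ is a $2$-separation. Every basis meets $V$ in $r(V)$ or $r(V)-1$ elements, and $\chi$ factors as above on each of these two levels. Choose a basis $X_V$ of $M/U$ and an element $v\in V$ such that $X_V+v$ is a basis of $M|V$. Let $M_U=(M/X_V)|(U+v)$, and define $M_V$ on $V+u$ symmetrically. Cut a positive order of $M_U$ at $v$ and one of $M_V$ at $u$, and concatenate the resulting linear orders of $U$ and $V$.

Let $X$ forbid a quartet on $S$. If $|S\cap U|=2$, then $(S\cap U)\q(S\cap V)$ has no link. So it is the forbidden quartet, and it does not cross. If $S\subseteq U$, replace $X\cap V$ by whichever of $X_V$ and $X_V+v$ has the same size. If $S\cap V=\{w\}$, then $|X\cap V|=r(V)-1$, and we replace $X\cap V$ by $X_V$ and $w$ by $v$. In both cases, the factorization shows that the three terms change by a common sign. We thus obtain a forbidden quartet of $M_U$, so the original quartet does not cross. The cases with $|S\cap V|\geq 3$ are symmetric.\end{proof}

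\subsection{Connection with the circular-ones property}\label{ssec:circ}

The following is a special case of Tutte's linking theorem.

\begin{lem}\label{lem:link} In a $3$-connected oriented matroid, every quartet has a link. Hence at least two of the three quartets on each four-element set are forbidden.\end{lem}
\begin{proof} By the matroid intersection theorem, the largest size of a common independent set of $M/A\del B$ and $M/B\del A$ is the minimum of $\lambda_M(U)+r-4$ over $A\subseteq U\subseteq E-B$. This is $r-2$, so $A\q B$ has a link. By (Q1), this link forbids a quartet, and a link for that quartet forbids another.\end{proof}

We denote by $D(M)$ the binary matrix with columns indexed by $E$ that has the row
\[ \{c\}\cup\{d\colon\,ab\q cd\text{ is forbidden}\} \]
for each triple of distinct elements $a$, $b$, and $c$.

\begin{lem}\label{lem:D} If $M$ is $3$-connected, then its positive orders are exactly the circular-ones orders of $D(M)$.\end{lem}
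\begin{proof} In a positive order, the forbidden quartets are exactly those that do not cross, by Lemmas~\ref{lem:quartets} and~\ref{lem:link}. So the row for $a$, $b$, and $c$ is the open arc between $a$ and $b$ that contains $c$. Conversely, suppose that all rows are intervals and that $ab\q cd$ is forbidden. Then some interval contains $c$ and $d$ but neither $a$ nor $b$, so the quartet does not cross.\end{proof}

A four-element set is \emph{blocked} if its three quartets are all forbidden. A blocked set gives one of the smallest obstructions to the circular-ones property in $D(M)$. The next lemma is the reason why larger obstructions play no role.

\begin{lem}\label{lem:insert} Let $M$ be $3$-connected with at least four elements. If $M\del e$ and $M/e$ have a common positive order, then $M$ is orderable.\end{lem}
\begin{proof} Cut the common order to obtain a linear order of $E-e$. We may assume that $\chi$ equals $1$ on all increasing bases of $M\del e$. There are signs $\eta$ and $s(x)$ such that $\chi(e,B)=\eta\prod_{x\in B}s(x)$ for each increasing basis $B$ of $M/e$.

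Suppose that $x<y<z$ and $s(x)=s(z)\neq s(y)$. At any set $X$, the terms of $ex\q yz$, $ey\q xz$, and $ez\q xy$ are, when nonzero, equal to $s(x)$, $-s(y)$, and $s(z)$ times a common sign. So no two are opposite, and all three vanish. This contradicts Lemma~\ref{lem:link}.

Hence $s$ takes one value on an initial segment $L$ and the opposite value elsewhere. Insert $e$ right after $L$. The value of $\chi$ on $B+e$ in increasing order is $(-1)^{|B\cap L|}\chi(e,B)$, which does not depend on $B$. After reorienting $e$ if needed, this value is $1$.\end{proof}

Suppose that $M$ and $M\del e$ are $3$-connected, that $M\del e$ has a positive order $\sigma$, and that $M$ is not orderable. By Lemma~\ref{lem:insert}, some quartet forbidden in $M/e$ crosses in $\sigma$. By Lemma~\ref{lem:link}, the other two quartets on the same set are forbidden in $M\del e$. So this set is blocked, and it remains to trace it back to a small minor.

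\subsection{Minors isomorphic to $U_{2,4}$}\label{ssec:U24}

We first show that the diagonals determine the positive order in the $3$-connected case.

\begin{lem}\label{lem:rigid} Let $N$ be $3$-connected with at least four elements, and let $\tau$ be a positive order of $N$. If the diagonal of every $U_{2,4}$-minor of $N$ crosses in a cyclic order $\sigma$, then $\sigma=\tau$.\end{lem}
\begin{proof} We use induction on the number of elements. The case $N=U_{2,4}$ is clear.

Suppose that $N$ is a whirl of rank at least three, so that $\tau$ is the natural order. In $\sigma$, the chord $r_{i-1}r_i$ separates $s_i$ from every other spoke. Moreover, any two rim elements are separated by a chord joining two spokes, so each arc between them contains a spoke. Consider the arc from $r_{i-1}$ to $r_i$ through $s_i$. It contains no other spoke, and therefore no other rim element. As this holds for each $i$, we have $\sigma=\tau$.

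Otherwise, since $N$ is not a wheel, Theorem~\ref{thm:Tutte} gives an element $g$ such that $N\del g$ or $N/g$ is $3$-connected. By induction, $\sigma$ and $\tau$ agree once $g$ is removed. Let $u$ and $v$ be the neighbors of $g$ in $\tau$. Being consecutive, $u$, $g$, and $v$ are neither the rim elements nor the spokes of a $\mathcal W^3$-minor. By Theorem~\ref{thm:Oxley}, there is a $U_{2,4}$-minor on $\{u,g,v,z\}$ for some $z$. Its diagonal is $uv\q gz$, so $g$ lies between $u$ and $v$ in $\sigma$ as well.\end{proof}

A \emph{minimal obstruction} is an oriented matroid that is not orderable although all its proper minors are. No proper minor of a minimal obstruction has a blocked set. In the next two lemmas, $M$ is a minimal obstruction with at least seven elements, $e$ is an element such that $M\del e$ is $3$-connected, and $\sigma$ is a positive order of $M\del e$.

\begin{lem}\label{lem:diagonals} The diagonal of every $U_{2,4}$-minor of $M/e$ crosses in $\sigma$.\end{lem}

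\begin{lem}\label{lem:contraction} The order $\sigma$ is a positive order of $M/e$.\end{lem}

We prove these lemmas in Sections~\ref{app:diagonals} and~\ref{app:contraction} of the appendix.

\subsection{Excluded minor characterization}\label{ssec:main}

We can now prove the main structural result, which contains Theorem~\ref{thm:intro}.

\begin{thm}\label{thm:main} The following conditions on an oriented matroid $M$ are equivalent:
\begin{enumerate}[(i)]
\item\label{it:1} $M$ is orderable;
\item\label{it:2} every minor of $M$ of rank three with six elements is orderable;
\item\label{it:3} up to relabeling and reorientation, no minor of $M$ belongs to $\Forb$.
\end{enumerate}\end{thm}
\begin{proof} Clearly, \eqref{it:1} implies \eqref{it:2}, and \eqref{it:2} implies \eqref{it:3}. It remains to show that every minimal obstruction $M$ belongs to $\Forb$. By Lemma~\ref{lem:glue}, $M$ is $3$-connected. Its dual is also a minimal obstruction, so its rank and corank are at least three. If it has six elements, then it is simple of rank three, and so it belongs to $\Forb$. Suppose, for a contradiction, that it has at least seven elements.

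Then $M$ is not a wheel, since it would have a proper $M(K_4)$-minor. Suppose that $M$ is a whirl. Each $U_{2,4}$-minor of $M$ is a minor of a $\mathcal W^3$-minor, obtained by keeping one more rim element and one more spoke so that the six elements alternate. This $\mathcal W^3$-minor is proper, so the natural order is positive for it. Hence no quartet forbidden as in (Q3) crosses in the natural order. The quartets forbidden as in (Q2) depend only on the underlying matroid. They do not cross either, because the whirl is a positroid and so has an orientation for which the natural order is positive. By Lemma~\ref{lem:quartets}, $M$ is orderable, a contradiction.

By Theorem~\ref{thm:Tutte} and duality, we may therefore assume that $M\del e$ is $3$-connected for some $e$. By Lemma~\ref{lem:contraction}, $M\del e$ and $M/e$ have a common positive order. Lemma~\ref{lem:insert} now shows that $M$ is orderable, which is again a contradiction.\end{proof}

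\subsection{Polynomial-time recognition algorithm}\label{ssec:algo}

The definition of $D(M)$ involves exponentially many sets $X$. For $3$-connected $M$, choose one link for each quartet, using matroid intersection. On each four-element set, record the quartets forbidden by its three chosen links. We denote by $\Delta(M)$ the matrix defined like $D(M)$ from the recorded quartets only. By the proof of Lemma~\ref{lem:link}, at least two quartets are recorded on each four-element set. Hence $\Delta(M)=D(M)$ whenever $M$ is orderable.

We also need to verify a proposed answer, which classical results on total positivity allow us to do.

\begin{lem}\label{lem:test} Given a rational $r\times n$ matrix $A$ of rank $r$, one can decide in polynomial time whether all its maximal minors are nonnegative.\end{lem}
\begin{proof} For $0<t<1$, all minors of the $n\times n$ matrix $G(t)=(t^{(i-j)^2})$ are positive, because it is a generalized Vandermonde matrix with rescaled rows and columns. Moreover, $G(t)$ tends to the identity as $t\to0$. By the Cauchy--Binet formula, the maximal minors of $A$ are nonnegative if and only if those of $AG(t)$ are positive for all small $t>0$.

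All maximal minors of an $r\times n$ matrix are positive as soon as this holds for those whose column set is the union of a possibly empty initial segment and a set of consecutive columns. This is the test by initial minors~\cite{FZ}, applied after row reducing the first $r$ columns to the identity. For $AG(t)$, these $O(n^2)$ minors are polynomials in $t$ of degree at most $n^3$. They can be computed in polynomial time, and it suffices to check that each is nonzero and has a positive coefficient of lowest order.\end{proof}

\begin{thm}\label{thm:algo} There is a polynomial-time algorithm that takes a rational $r\times n$ matrix $A$ of rank $r$ and returns one of the following: a permutation and signs for the columns after which all nonzero maximal minors have the same sign, or a minor of the oriented matroid of $A$ that belongs to $\Forb$.\end{thm}
\begin{proof} Let $M$ be the oriented matroid of $A$. We split $M$ repeatedly as in Lemma~\ref{lem:glue} until we have at most $n$ pieces, all $3$-connected. The separations can be found in polynomial time by matroid intersection. For each piece $M'$, we look for a circular-ones order of $\Delta(M')$ with the algorithm of~\cite{BL}. If there is none, then $M$ is not orderable, by Lemma~\ref{lem:D}. Otherwise, we combine the orders as in Lemma~\ref{lem:glue}. If $M$ is orderable, the result is a positive order.

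Next, we permute the columns accordingly and fix a basis $B_0$. We negate columns so that all edges of a maximal spanning forest of the graph $G(B_0)$ from the proof of Lemma~\ref{lem:quartets} are positive. By that proof, if the order is positive, then all nonzero maximal minors now have the same sign. We test this with Lemma~\ref{lem:test}, negating one row first if the minor on $B_0$ is negative. This decides whether $M$ is orderable and, if so, gives the required output.

If $M$ is not orderable, we delete or contract one element at a time for as long as this is possible without making the result orderable. This takes $O(n^2)$ runs of the above test and ends with a minimal obstruction. By Theorem~\ref{thm:main}, it belongs to $\Forb$.\end{proof}

\section{Positroids}\label{sec:positroids}

In this section, we turn to unoriented matroids. Theorems~\ref{thm:ARW} and~\ref{thm:main} have the following consequence.

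\begin{cor} A matroid is a positroid if and only if it has an orientation with no minor in $\Forb$. Every oriented matroid with no minor in $\Forb$ is realizable over $\mathbb Q$.\end{cor}

Without the signs, an obstruction on four columns cannot be traced back to a small minor. To show this, we use the following known descriptions of positroids. Elements of $[n]$ are read modulo $n$, and intervals refer to the natural cyclic order.

\begin{thm}[\cite{ARW1,KLS,Oh,Postnikov}]\label{thm:perm} A matroid of rank $r$ on $[n]$ is represented by a matrix with nonnegative maximal minors and columns in the natural order if and only if its bases are the $r$-element sets $B$ satisfying a system of inequalities $|B\cap I|\leq a_I$ in which each $I$ is an interval. One may then take $a_I=r(I)$.

These matroids correspond one-to-one to the bijections $f\colon\mathbb Z\to\mathbb Z$ with $f(i+n)=f(i)+n$, $i\leq f(i)\leq i+n$, and $\sum_{i=1}^n(f(i)-i)=rn$. In the matroid $P_f$ corresponding to $f$, the interval $[i,j]$ has rank $|\{t\in[i,j]\colon\,f(t)>j\}|$ whenever $i\leq j<i+n$. Over all ranks, there are $\sum_{k=0}^n n!/k!$ such bijections.\end{thm}

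In particular, there are fewer than $3\,n!$ nonisomorphic positroids on $n$ elements.

\begin{thm}\label{thm:many} For each even $n\geq 8$, the class of positroids has at least $n!/(n^74^n)$ pairwise nonisomorphic excluded minors on $n$ elements.\end{thm}
\begin{proof} Let $n=2r$, $L=[1,r]$, and $R=[r+1,2r]$. Consider the bijections $f$ as in Theorem~\ref{thm:perm} that map $L$ onto $R$ and $R$ onto $[2r+1,3r]$ and satisfy
\[ f(t)=t+r\quad\text{for }t\in\{1,r,r+1,2r\},\qquad f(r-1)=r+2. \]
There are $(r-3)!\,(r-2)!$ of them. For each of them, $L$ and $R$ are bases of $P_f$.

Call an interval \emph{relevant} if it neither contains nor is contained in $L$ or $R$. The other intervals are spanning or independent, so they impose no condition on the bases. The relevant intervals are the sets $I=[i,j]$ with $1<i\leq r<j<2r$ and their translates by $r$. For such an $I$, the equality $f(r)=2r$ gives $r(I)>|I\cap R|$. Since $f(1)=r+1$, fewer than $|I\cap R|$ elements $t\in I$ have $f(t)\leq j$, and so $r(I)>|I\cap L|$. The same two inequalities hold for the translates.

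Hence $L$ and $R$ are \emph{free}, in the sense that exchanging any element of either of them for any element outside it gives a basis. In particular, $P_f$ is connected. No relevant interval separates $r$ from $r+1$, or $1$ from $2r$. So the transpositions of these two pairs are automorphisms of $P_f$, and $R'=R-(r+1)+r$ is a free basis too.

Let $M_f$ have the bases of $P_f$ other than $L$ and $R'$. Removing a free basis is the familiar inverse of relaxing a circuit-hyperplane, and it leaves a matroid. Indeed, if an exchange from $B_1$ toward $B_2$ gives $B_1-x+y=L$, then any $y'\in B_2-L$ can be used instead of $y$. As $L$ and $R'$ differ by more than one exchange, both can be removed, and they are circuit-hyperplanes of $M_f$.

\begin{enumerate}[{Claim }1:]
\item \emph{$M_f$ is not a positroid.} We show that $\{1,r,r+1,2r\}$ is blocked in every orientation of $M_f$. By Lemma~\ref{lem:CD}, the circuit-hyperplanes $L$ and $R'$ make $\{1,r\}\q\{r+1,2r\}$ and $\{r,2r\}\q\{1,r+1\}$ forbidden.

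In $P_f$, the interval $C=[r-1,r+2]$ has rank three. Since $L$ and $R$ are free, $C$ is a circuit and $1\notin\cl(C)$. In $P_f/C$, the elements $1$ and $2r$ are neither loops nor coloops, and transposing them is an automorphism. So they lie in the same component, and some cocircuit of $P_f$ contains both and avoids $C$. Lemma~\ref{lem:CD} gives a set containing $r-1$ and $r+2$ that is a link for the two quartets above but not for $\{r,r+1\}\q\{1,2r\}$. A basis containing $r-1$ and $r+2$ is neither $L$ nor $R'$, so the same is true in $M_f$. By (Q2), the third quartet is forbidden.

\item \emph{Every proper minor of $M_f$ is a positroid.} By Theorem~\ref{thm:perm}, a matroid obtained from a positroid by removing bases that are intervals of its order is a positroid. So removing only $L$ from $P_f$ gives a positroid. Transposing $r$ and $r+1$, we see that the same is true of removing only $R'$. Each $g\notin\{r,r+1\}$ lies in exactly one of $L$ and $R'$, so each of $M_f\del g$ and $M_f/g$ is a minor of one of these two positroids. Moreover, $M_f\del r=P_f\del r$ and $M_f/(r+1)=P_f/(r+1)$. Finally, $M_f/r$ and $M_f\del(r+1)$ arise from $P_f/r$ and $P_f\del(r+1)$ by removing two bases that are intervals of the remaining elements.

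\item \emph{If an isomorphism from $M_f$ to $M_{f'}$ fixes $r$, $r+1$, and the set $L$, then $f=f'$.} Such a map also fixes $R$ and $R'$, so it is an isomorphism from $P_f$ to $P_{f'}$. The flacets with more than one element of these two matroids are intervals, by Lemma~\ref{lem:CD}. They are dependent and nonspanning, and hence relevant. A relevant interval $I$ is determined by $|I\cap L|$, $|I\cap R|$, and whether $r\in I$. So $P_f$ and $P_{f'}$ have the same such flacets, with the same ranks. The bases of a connected matroid of rank $r$ are the $r$-element sets $B$ with $|B\cap F|\leq r(F)$ for all flacets $F$~\cite{FS}. Hence $P_f=P_{f'}$ and $f=f'$.
\end{enumerate}

By Claims 1 and 2, each $M_f$ is an excluded minor. An isomorphism from $M_f$ to a fixed matroid can map $L$, $r$, and $r+1$ in at most $n^22^n$ ways. By Claim 3, each isomorphism class therefore contains $M_f$ for at most $n^22^n$ choices of $f$. The theorem follows because $(r-3)!\,(r-2)!\geq(r!)^2/n^5\geq n!/(n^52^n)$.\end{proof}

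Thus, a list of excluded minors for positroids cannot be complete if its members on $n$ elements are indexed by words of length $O(n)$ over a fixed alphabet. This rules out any finite collection of families, each having a fixed number of integer parameters bounded by $n$.

\appendix

\section{Appendix}\label{sec:app}

Throughout the appendix, $M$ is a minimal obstruction of rank $r$ on a set $E$ with $|E|\geq 7$. It is $3$-connected by Lemma~\ref{lem:glue}. We write $N=M\del e$ and $P=M/e$. Thus $N$ is $3$-connected with positive order $\sigma$, and $P$ is connected and orderable. Ranks and closures without a subscript are taken in $M$.

\subsection{Proof of Lemma~\ref{lem:diagonals}}\label{app:diagonals}

\begin{proof}[Proof of Lemma~\ref{lem:diagonals}] A \emph{conflict} is a pair $(S,X)$ of disjoint subsets of $E-e$ such that $|S|=4$, the set $X+e$ is a link for all three quartets on $S$, and the diagonal of the resulting $U_{2,4}$-minor does not cross in $\sigma$. We must show that there is no conflict. The \emph{neutral quartet} of a conflict is the quartet on $S$ that is neither the diagonal nor the one crossing in $\sigma$. The following claims hold for every conflict $(S,X)$, where $A\q B$ is its neutral quartet and $Y=E-e-S-X$.

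\begin{enumerate}[{Claim }1:]
\item \emph{$Y$ is the only link for $A\q B$ in $N$. In particular, $X$ is nonempty and is determined by $S$ and the diagonal.} By Lemma~\ref{lem:link}, $A\q B$ has a link in $N$. Let $Z$ be any such link. It cannot forbid the quartet that crosses in $\sigma$, so it forbids the diagonal by (Q1). The set $X+e$ forbids the other two quartets. Hence $S$ is blocked in $M/g$ for each $g\in X\cap Z$, and in $M\del g$ for each $g\in Y-Z$. By minimality, $Z=Y$. So $|Y|=|X|+1$ and $|E|=2|X|+6$, which gives $X\neq\emptyset$.

\item \emph{There are $y,y'\in Y$ such that $T=A+y$ and $T'=B+y'$ are triads of $N$, and there is some $x\in X\cap\cl(T)$.} The matroids $N_1=N/A\del B$ and $N_2=N/B\del A$ have $Y$ as their only common basis. As $X\cup A$ is independent, no element of $X$ is a loop of $N_1$. By Lemma~\ref{lem:unique}, some $y\in Y$ is a coloop of $N_2$. So $A+y$ contains a cocircuit of $N$ and is therefore a triad. We find $y'$ symmetrically.

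Now apply Lemma~\ref{lem:unique} to $N_1/y$ and $N_2/y$. If some $z\in Y-y$ were a coloop of $N_2/y$, then $E-e-A-y-z$ would have rank $r-2$. But this set contains the independent set $X\cup B$ of size $r-1$. So some $x\in X$ is a loop of $N_1/y$.
\end{enumerate}

Suppose that there is a conflict, and fix one with the above notation. Write $B=\{b,b'\}$. Since $X\cup A+e$ and $X\cup B+e$ are bases, the sets
\[ H=\cl(X\cup B)=E-(T+e)\qquad\text{and}\qquad H'=\cl(X\cup A)=E-(T'+e) \]
are hyperplanes of $M$. Both $T$ and $A+x$ are independent, so they have the same closure. Hence $T+x\subseteq H'$, and the circuit $C$ in $T+x$ contains $x$ and $y$. There are two cases.

\begin{enumerate}[{Case }1:]
\item \emph{$C=T+x$.} Let $\rho$ be a positive order of $M\del y'$. The circuit $C$ avoids the cocircuit $T'$ of $N$ and the cocircuit $B+e$ of $M\del y'$. By Lemma~\ref{lem:CD}, $T$ lies in a single arc between $b$ and $b'$, both in $\sigma$ and in $\rho$. Reading this arc from $b$ to $b'$ gives two linear orders of $T$.

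Any two elements of $T$ span $H'$ together with $X$, and no element of $T$ is in $H$. So $(M/(X+b'))|(T+b)\cong U_{2,4}$. This is a minor of both $N$ and $M\del y'$, so $\sigma$ and $\rho$ agree on $T+b$. The two linear orders of $T$ are thus equal or opposite. They are not equal, because the diagonal of the conflict crosses in $\rho$ but not in $\sigma$. Hence, for each two-element set $A'\subseteq T$, the orders $\sigma$ and $\rho$ have different crossing quartets on $A'\cup B$, and neither is $A'\q B$.

The hyperplane $\cl((X-x+e)\cup B)$ misses $x$. As $x\in\cl(T)$, it also misses some $w\in T$. Let $A'=T-w$, $Z=X-x+w+e$, and $Z'=Y-y+w$. The set $Z\cup B$ is a basis by the choice of $w$, and $Z\cup A'$ is a basis because $\cl(T)=\cl(A+x)$. The set $Z'\cup A'$ equals the basis $Y\cup A$, and $Z'\cup B$ is a basis because $(Y-y)\cup B$ spans $H$ and $w\notin H$. So $Z$ is a link for $A'\q B$ in $M\del y'$, and $Z'$ is one in $N$.

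By (Q1), $Z$ forbids the quartet on $A'\cup B$ that crosses in $\sigma$, and $Z'$ forbids the one that crosses in $\rho$. Both sets contain $w$. Moreover, $A'\q B$ is forbidden in $M/w$, by Lemma~\ref{lem:CD} applied to $C-w$ and $T'+e$. So $A'\cup B$ is blocked in $M/w$, a contradiction.

\item \emph{$C=\{a,x,y\}$, where $A=\{a,a'\}$.} The hyperplane $H'$ contains $C$ and misses $b$ and $b'$. The hyperplane $\cl(X+a+b')$ contains $C$. It differs from $H$ and $H'$, so it misses $b$ and $a'$. By Lemma~\ref{lem:CD} applied in $N$, the elements $a'$, $b$, and $b'$ lie in the same arc of $\sigma$ between $a$ and $y$. As $a$ and $y$ are parallel in $P/X$, it follows that $(S-a+y,X)$ is also a conflict.

Let $R=(P/(X-x))|(S+x+y)$. It is orderable of rank three, and $T$ is a basis of it. So $C$ is a triangle of $R$. Since $(R/x)|S\cong U_{2,4}$, the elements $a'$, $b$, and $b'$ are off the line $C$, and no two of them are collinear with $x$. In particular, $R$ is simple.

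Let $\{w,w'\}=\{a,y\}$ and $S'=\{w',a',b,b'\}$. Suppose that $w$ is on no line of $R$ through two of $a'$, $b$, and $b'$. Then $(R/w)|S'\cong U_{2,4}$, and its diagonal is that of $(R/x)|S'$ because $R$ is orderable. So $(S',X-x+w)$ and $(S',X)$ are conflicts with the same diagonal, contrary to Claim~1.

Hence each of $a$ and $y$ lies on such a line. The two lines differ, as neither is $C$. So we can write $\{a',b,b'\}=\{p,z,p'\}$ in such a way that $\{a,p,z\}$ and $\{y,z,p'\}$ are lines of $R$. These lines and $C$ force the positive order of $R$ to be $a,x,y,p',z,p$. The line $pp'$ contains no element of $C$. Write $\{p,p'\}=\{s,s'\}$ with $s\in B$. Then $(R/s')|(C+s)\cong U_{2,4}$, with diagonal $ay\q xs$.

Next, $N\del T$ is connected. Indeed, $N\del a'$ is connected and has $a$ and $y$ in series, so $N\del a'/y$ is connected. There $a$ is parallel to $x$, so deleting $a$ preserves connectivity, and the result is $N\del T$. Hence some circuit of $N$ contains $x$ and $s$ and avoids the triad $T$. By Lemma~\ref{lem:CD}, $ay\q xs$ does not cross in $\sigma$.

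So $(C+s,X-x+s')$ is a conflict. One part of its neutral quartet consists of $s$ and one element of $C$. By Claim~2, this part forms a triad of $N$ together with an element outside $C+s$. This triad meets the circuit $C$ in exactly one element, which is impossible.
\end{enumerate}
Both cases are contradictory, so there is no conflict.\end{proof}

\subsection{Proof of Lemma~\ref{lem:contraction}}\label{app:contraction}

\begin{proof}[Proof of Lemma~\ref{lem:contraction}] Let $\tau$ be a positive order of $P$, and consider the canonical tree of $P$. By (T3) and Lemma~\ref{lem:CD}, all branches are intervals of $\tau$.

Consider a node that is neither a circuit nor a cocircuit. By (T1) and Lemmas~\ref{lem:rigid} and~\ref{lem:diagonals}, $\sigma$ and $\tau$ agree on each set that has at most one element in each branch at this node. We claim that these branches are intervals of $\sigma$. Otherwise, some $ab\q cd$ crosses in $\sigma$, with $a$ and $b$ in one branch and $c$ and $d$ outside it. If $c$ and $d$ share a branch, we can replace one of them by an element of a third branch and keep the quartet crossing. So we may assume that they lie in different branches. Take $z$ in a fourth branch. Then $az\q cd$ crosses if and only if $bz\q cd$ does, in $\tau$ and hence in $\sigma$. This is impossible, as the chord $cd$ separates $a$ from $b$ in $\sigma$.

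Suppose, for a contradiction, that a quartet forbidden in $P$ crosses in $\sigma$, and let $S$ be its set of elements. These do not lie in four different branches at one node. Indeed, at a circuit or cocircuit node no quartet on $S$ would have a link, by (T2), and at any other node $\sigma$ and $\tau$ would agree on $S$. So some edge of the tree has two elements of $S$ on each side. The corresponding quartet has no link, so it is the forbidden one. Hence the sides $U$ and $V$ of this edge are not intervals of $\sigma$. By the preceding paragraph, we may assume that its end toward $U$ is a cocircuit and its end toward $V$ is a circuit.

If $(W,W')$ is a $2$-separation of $P$, then $r(W+e)+r(W'+e)-r=2\leq\lambda_N(W)$. Hence
\begin{equation}\label{eq:guts} e\in\cl(W)\cap\cl(W')\qquad\text{and}\qquad\lambda_N(W)=2. \end{equation}
In particular, the matroid $K=N/U$ equals $P/U$, which is connected by (T3).

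\medskip\noindent Claim 1: \emph{$|U|=2$.}
Call a maximal interval of $\sigma$ contained in $U$ a \emph{block}. There are at least two blocks. Any two elements of $V$ lie in a cocircuit of $K$, which is a cocircuit of $N$. By Lemma~\ref{lem:CD}, each component of $N|U$ lies in one block. So $U$ splits into two nonempty unions of blocks $G$ and $G'$ such that $N|U=N|G\oplus N|G'$.

Suppose that $|U|\geq 3$. Split $U$ into nonempty unions $U_1$ and $U_2$ of branches at the cocircuit node, with $|U_1|\geq 2$. By (T2) and~\eqref{eq:guts}, $e\in\cl(U_1)$.

Suppose first that $|U_2|\geq 2$. Then $e\in\cl(U_2)$ as well, so $\sqcap_N(U_1,U_2)=\sqcap_P(U_1,U_2)+1=2$. Since $\sqcap_P(U_2,V)=\sqcap_P(U,V)$, the set $U_1$ is a separator of $P/U_2=N/U_2$. Hence $r-r(E-e-W)=r(U)-r(U-W)$ for each $W\subseteq U_1$, that is, $\lambda_N(W)=\lambda_{N|U}(W)$. The same holds for $W\subseteq U_2$. So $\lambda_N(G\cap U_1)$ and $\lambda_N(G\cap U_2)$ both equal $\sqcap_N(G\cap U_1,G\cap U_2)$, and likewise for $G'$. The values for $G$ and $G'$ add up to $\sqcap_N(U_1,U_2)=2$, and both are positive because $N$ is connected. So both equal $1$. As $N$ is $3$-connected, $G\cap U_1$ and $G\cap U_2$ are singletons. Their elements are then parallel in $N$, a contradiction.

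Suppose now that $U_2=\{b\}$, with $b\in G'$, say. By (T2) and~\eqref{eq:guts}, $b\in\cl(V)$. Since $\lambda_N(U)=2$, we have
\[ \lambda_N(G)=2-\sqcap_N(G',V)\qquad\text{and}\qquad\lambda_N(G')=2-\sqcap_N(G,V). \]
The first value is at most $1$, so $G$ has a single element $a$ and $\sqcap_N(G',V)=1$. Then $|G'|\geq 2$, and the second equality gives $a\notin\cl(V)$. The connected matroid $N\del a$ is the parallel connection of $N|G'$ and $N|(V+b)$ at $b$, so $N|(V+b)$ is connected. Some cocircuit of $N$ contains $a$ and avoids $\cl(V)$, and it contains some $a'\in G'$. By Lemma~\ref{lem:CD}, no quartet $aa'\q cd$ with $c,d\in V$ crosses in $\sigma$. So $a$ and $a'$ lie in the same block. This contradiction proves the claim.

\medskip
Write $U=\{a,b\}$. These two elements are parallel in $P$, so $\{a,b,e\}$ is a triangle of $M$. They divide $V$ into two nonempty \emph{arcs} of $\sigma$.

\medskip\noindent Claim 2: \emph{$N$ has no $U_{2,4}$-minor on $\{a,b,c,d\}$ with $c$ and $d$ in different arcs.}
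Suppose that $X$ is a link in $N$ for all three quartets on such a set, and let $Y=V-X-c-d$. Then $X$ forbids $ac\q bd$ and $ad\q bc$. Let $Z\subseteq V-c-d$ be any set such that $Z+c$ and $Z+d$ are bases of $K$. By (Q2), $Z+e$ forbids $ab\q cd$. So $\{a,b,c,d\}$ is blocked in $M/g$ for each $g\in X\cap Z$, and in $M\del g$ for each $g\in Y-Z$. By minimality, $Z=Y$.

As $K$ is connected, it has a circuit $C$ through $c$ and $d$. Each basis of $K$ that extends $C-d$ has the form $Z+c$ with $Z$ as above, and so it equals $Y+c$. Since $K$ has no coloops, such a basis can be chosen to avoid any given element outside $C$. Hence $C=Y+c+d$. Moreover, $|X|=|Y|+1$ and $|E|=2|Y|+6$, so there is some $y\in Y$.

Apply Lemma~\ref{lem:unique} to $K/c\del d$ and $K/d\del c$. A coloop of the latter would give a cocircuit of $N$ with at most two elements. So some $x\in X$ is a loop of $K/c$, that is, $x\in\cl(\{a,b,c\})$. As $X$ forms a basis with any two of $a$, $b$, and $c$, the set $\{a,b,c,x\}$ is a circuit of $N$. Since $Y+d$ is a circuit of $K/c$, some cocircuit of $K/c$ contains $y$ and $d$. This is a cocircuit of $N$ that avoids $\{a,b,c,x\}$. By Lemma~\ref{lem:CD}, $y$ lies in the same arc as $d$. By symmetry, it also lies in the same arc as $c$. This contradiction proves the claim.

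\medskip\noindent Claim 3: \emph{For each $c\in V$, there is some $c'$ in the same arc such that $N$ has a $U_{2,4}$-minor on $\{a,b,c,c'\}$.}
Apply Theorem~\ref{thm:Oxley} to $a$, $b$, and $c$. If $a$ and $b$ were both spokes or both rim elements of a $\mathcal W^3$-minor, then $\{a,b\}$ would be a part of the diagonal of a $U_{2,4}$-minor, contrary to Claim~2. So there is a $U_{2,4}$-minor on some set $\{a,b,c,c'\}$, and Claim~2 puts $c'$ in the arc of $c$.

\medskip
We finish by considering the branches contained in $V$ at the circuit node.

\begin{enumerate}[{Case }1:]
\item \emph{One of them is a singleton $\{d\}$.} By (T2), $\lambda_P(\{a,b,d\})=1$. This set has rank two in $P$, because $d$ is not a loop of $K$. So it contains a cocircuit of $P$ and is therefore a triad of $M$. Choose $c$ in the arc that does not contain $d$. Choose $c'$ as in Claim~3, and let $X$ be the link that gives the $U_{2,4}$-minor. The basis $X+c+c'$ meets the triad, so $d\in X$.

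Let $R=(M/(X-d))|\{a,b,c,c',d,e\}$, which has rank three. In $R$, the set $\{a,b,e\}$ is a triangle whose line misses $d$. The elements $c$ and $c'$ span a line that contains $e$ and misses $a$, $b$, and $d$. If $c$ were parallel to $e$, then $\{a,b,c\}$ would be a triangle of $R\del e$ whose line misses $c'$ and $d$. The crossing quartet $ab\q c'd$ would then be forbidden in $N$. The same argument applies to $c'$, so $\{c,c',e\}$ is a triangle.

By Claim~2, $(R/c')|\{a,b,c,d\}$ is not $U_{2,4}$. So $c'$ lies on a line through two of $a$, $b$, $c$, and $d$, and this can only be $ad$ or $bd$. Likewise, $c$ lies on $ad$ or $bd$. They do not lie on the same one, since the line $cc'$ misses $d$. Hence $R$ is an orientation of $M(K_4)$. As $R$ is a proper minor of $M$, this is a contradiction.

\item \emph{None of them is a singleton.} Split $V$ into nonempty unions of branches $V_1$ and $V_2$. By (T2) and~\eqref{eq:guts}, $e\in\cl(V_1)\cap\cl(V_2)$. As both arcs are nonempty, we can choose $c\in V_1$ and $d\in V_2$ in different arcs. As $K$ is connected, there is a set $Z\subseteq V-c-d$ such that $Z+c$ and $Z+d$ are bases of $K$.

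Since $\lambda_P(V_1)=1$, the basis $Z+a+d$ of $P$ has at least $r_P(V_1)-1$ elements in $V_1$. So $V_1$ has rank at most one in $P/Z$, and likewise for $V_2$. In the rank-three minor $M/Z$, the set $V_1$ therefore lies on the line $ec$ and $V_2$ lies on the line $ed$. These lines differ from $ab$ by the choice of $Z$, and from each other because $V$ spans $P$.

As $e\in\cl(V_1)$, some $c'\in V_1$ spans the line $ec$ together with $c$. It is not parallel to $e$, for otherwise the triangle $\{a,b,c'\}$ of $N/Z$ would make the crossing quartet $ab\q cd$ forbidden in $N$. Choose $d'\in V_2$ in the same way. The restriction of $M/Z$ to $\{e,a,b,c,c',d,d'\}$ has three three-point lines through $e$, so it is not orderable. By minimality, it is $M$ itself.

Now $|V|=4$, and Claim~3 shows that $\sigma$ has the form $a,u,u',b,v',v$. The $3$-connected matroid $N$ has rank three and six elements, so it has no four-point line and no two disjoint triangles. By Claim~2, $(N/u)|\{a,u',b,v'\}$ is not $U_{2,4}$. So $u$ lies on a line with two of these four elements. This line is an interval of $\sigma$, so it is $\{a,u,u'\}$ or $\{b,u,u'\}$. Similarly, $\{a,v,v'\}$ or $\{b,v,v'\}$ is a line. The two lines meet, so we may assume that both contain $a$. The lines $\{e,c,c'\}$ and $\{e,d,d'\}$ miss $a$, so each of them joins one of $u$ and $u'$ to one of $v$ and $v'$. Hence $M\del b$ is an orientation of $M(K_4)$, a contradiction.
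\end{enumerate}
So no quartet forbidden in $P$ crosses in $\sigma$, and Lemma~\ref{lem:quartets} shows that $\sigma$ is a positive order of $P$.\end{proof}

\end{document}
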